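\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cyc}{Cyc}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\KV}{K_0(\mathrm{Var})}
\newcommand{\KVb}{\overline{K}_0(\mathrm{Var})}
\newcommand{\KC}{K_0(\mathrm{Cat})}

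\title[D-equivalence for powers in the Grothendieck ring]{The D-equivalence conjecture for powers\\ in the Grothendieck ring of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $X'$ be K-equivalent smooth projective varieties of any dimension. We prove that for some $N\geq1$ the derived categories of $X^N$ and $X'^N$ have the same class in the integral Grothendieck ring of categories, also after a Brauer twist. This is a consequence of the D-equivalence conjecture, and it strengthens a theorem of Kawamata with rational coefficients. The main step is a general nilpotence theorem: in the Grothendieck rings of varieties and of smooth proper dg categories, every torsion element is nilpotent. It is proved with power operations coming from cyclic permutation of factors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

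\section{Introduction}

Write $D^b(X)$ for the bounded derived category of a smooth projective variety $X$. Two birational smooth projective varieties $X$ and $X'$ are \emph{K-equivalent} if their canonical divisors become linearly equivalent on a common resolution. Birational varieties with trivial canonical bundle are the basic example. The D-equivalence conjecture (\cite{BO}, \cite[Conjecture 1.2]{Kaw02}) predicts that the derived category cannot tell such varieties apart.

\begin{conjecture}\label{conj}
If $X$ and $X'$ are K-equivalent, then $D^b(X)\cong D^b(X')$.
\end{conjecture}

This has been proved for threefolds \cite{Bri,Kaw02} and for hyperk\"ahler varieties of $K3^{[n]}$, OG10 and generalized Kummer type \cite{MSYZ,HS,DWZ}. Its analogue for K-inequalities is false \cite{ZZ}. The proofs of the known cases use either the small dimension or the symplectic form.

For an arbitrary K-equivalence, one can test the conjecture in the Grothendieck ring $\KC$ of Bondal, Larsen and Lunts \cite{BLL}. This ring receives the universal invariant that is additive in semiorthogonal decompositions. Kawamata \cite[Section 7]{Kaw17} showed that $D^b(X)$ and $D^b(X')$ have the same class after tensoring with $\QQ$. His argument divides by log discrepancies, so it gives no information in characteristics dividing them. We show that the denominators disappear on passing to a power.

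\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be K-equivalent smooth projective complex varieties. There is an integer $N\geq1$ such that
\[[D^b(X^N)]=[D^b(X'^N)]\quad\text{in }\KC.\]
More precisely, there is a smooth projective variety $T$, possibly disconnected, such that $D^b(X^N\sqcup T)$ and $D^b(X'^N\sqcup T)$ have semiorthogonal decompositions with the same components up to order.
\end{theorem}

Theorem \ref{thm:precise} gives an explicit $N$, a version with Brauer twists, and the finer congruence $[X^N]\equiv[X'^N]$ modulo $\LL-1$ in the Grothendieck ring $\KV$ of varieties. In particular, every homomorphism from $\KC$ to a reduced ring, in any characteristic, takes the same value on $D^b(X)$ and $D^b(X')$.

These results fall short of Conjecture \ref{conj}. We construct no derived equivalence, and we do not know whether one can take $N=1$ in Theorem \ref{thm:main}.

The new input is a structural property of Grothendieck rings.

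\begin{theorem}\label{thm:nil-intro}
In each of the rings $\KV$, $\KV/(\LL-1)$ and $\KC$, every element of finite additive order is nilpotent.
\end{theorem}

Becerra and Lupercio \cite{BL} recently constructed a square-zero ideal of $\KV$ with elements of every finite order. Theorem \ref{thm:nil-intro} shows that every construction of torsion in this ring must produce nilpotents.

Our method comes from the nilpotence of torsion in special $\lambda$-rings, an observation of Segal for which we refer to \cite{Cla}. That result does not apply here, because symmetric powers do not make $\KV$ a special $\lambda$-ring \cite{LL}. However, Carmeli, Schlank and Yanovski \cite[Section 4]{CSY} noticed, in homotopy theory, that only the addition law of a $p$-derivation is needed. We obtain this law from the quotient of a $p$-th power by the cyclic group of order $p$, both for varieties and for categories. The categorical calculation is a cyclic analogue of Koseki's decomposition of symmetric products \cite{Kos}. Weak factorization shows that the difference of the classes of $X$ and $X'$ is torsion, and the binomial theorem then gives Theorem \ref{thm:main}.

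\subsection*{Conventions}
The ground field is $\C$. Varieties are reduced and quasi-projective, and $X,X'$ are connected. Rings are commutative and unital. For a prime $p$ we put $C_p=\Z/p\Z$ and
\[c_p(x,y)=\frac{(x+y)^p-x^p-y^p}{p}=\sum_{j=1}^{p-1}\frac1p\binom pj x^{p-j}y^j\in\Z[x,y].\]
For a positive integer $m=\prod_p p^{e_p}$ we put $\nu(m)=\prod_p(p+1)^{e_p}$.

\section{Preliminaries: Grothendieck rings}

The ring $\KV$ is generated by isomorphism classes of varieties, with the relations $[V]=[Y]+[V\setminus Y]$ for $Y\subset V$ closed. We write
\[\LL=[\A^1],\qquad \KVb=\KV/(\LL-1).\]

The ring $\KC$ is generated by Morita equivalence classes of smooth proper dg categories. There is a relation $[\cC]=[\cA]+[\cB]$ for every semiorthogonal decomposition $\Perf(\cC)=\langle\cA,\cB\rangle$. Our convention is that $\Hom(b,a)$ is acyclic for $a\in\cA$ and $b\in\cB$. The product is induced by the tensor product of dg categories. This is the smooth and proper version of the ring of \cite{BLL}.

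The two rings are compared through the following presentation.

\begin{theorem}[{\cite[Theorem 3.1]{Bit}}]\label{thm:bittner}
The group $\KV$ is generated by isomorphism classes of smooth projective varieties, subject only to $[\emptyset]=0$ and $[\mathrm{Bl}_ZV]-[E]=[V]-[Z]$. Here $Z\subset V$ is a smooth closed subvariety and $E$ is the exceptional divisor.
\end{theorem}

For $V$ smooth projective and $\alpha\in\Br(V)$, the twisted category $D^b(V,\alpha)$ is an admissible subcategory of the derived category of a Severi--Brauer variety \cite{Ber}. Hence it is smooth and proper, and the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
[D^b(V,\alpha)]^N=[D^b(V^N,\alpha^{\boxtimes N})].
\end{equation}

We will use two cases in parallel. In the first, $\{V\}$ denotes $[V]\in\KVb$. In the second, $V$ carries a Brauer class $\alpha$ and $\{V\}$ denotes $[D^b(V,\alpha)]\in\KC$. Varieties mapping to $V$ then carry the pullback of $\alpha$.

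\begin{proposition}\label{prop:orlov}
Let $V$ be smooth projective, let $F$ be a vector bundle of rank $c$ on $V$, and let $Z\subset V$ be smooth of pure codimension $c$. In both cases,
\begin{equation}\label{eq:orlov}
\{\PP(F)\}=c\{V\},\qquad \{\mathrm{Bl}_ZV\}=\{V\}+(c-1)\{Z\}.
\end{equation}
\end{proposition}

\begin{proof}
In the first case, this follows from $[\PP^{c-1}]=c$ in $\KVb$. In the second, it follows from Orlov's semiorthogonal decompositions \cite{Orl}. For $\alpha\neq0$, one applies their version for algebraic stacks \cite{BS} to a gerbe representing $\alpha$ and takes the part of weight one.
\end{proof}

The formulas remain true for $c=0$. In that case $\PP(F)$ is empty, and the blow-up deletes the connected components contained in $Z$. Theorem \ref{thm:bittner} and Proposition \ref{prop:orlov} give the ring homomorphism of \cite{BLL},
\[\KVb\longrightarrow\KC,\qquad [V]\longmapsto[D^b(V)]\quad(V\text{ smooth projective}).\]

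\section{Preliminaries: K-equivalence}\label{sec:K}

This section recalls why the difference of two K-equivalent varieties is torsion. The argument is that of \cite[Section 7]{Kaw17}, and the weights are those of Batyrev's stringy Euler number \cite{Bat}. We give the details because we need an explicit annihilator and Brauer twists.

\begin{theorem}[{\cite[Theorem 0.3.1]{AKMW}}]\label{thm:wf}
Let $W,W'$ be smooth projective compactifications of a variety $U$, each with simple normal crossing boundary. They are connected by a chain of smooth projective compactifications of $U$ with simple normal crossing boundaries. Each step is a blow-up, or the inverse of one, along a smooth irreducible center that lies in the boundary and has normal crossings with it. Each member of the chain has a morphism to $W$ or to $W'$ extending the identity of $U$.
\end{theorem}

Let $X\leftarrow\widetilde X\to X'$ be a common resolution of two K-equivalent varieties. The effective divisors $K_{\widetilde X/X}$ and $K_{\widetilde X/X'}$ are linearly equivalent. The first is exceptional over $X$, so it is the only member of its linear system. Thus the two divisors are equal. Their complement $U$ is an open subset of both $X$ and $X'$, with complement of codimension at least two in each. Moreover, a prime divisor $E$ over $X$ has the same log discrepancy $r(E)\in\Z_{>0}$ with respect to $X$ and to $X'$.

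Apply Hironaka's principalization to $X\setminus U$ and to $X'\setminus U$, and connect the resulting compactifications by Theorem \ref{thm:wf}. We obtain a chain
\begin{equation}\label{eq:chain}
X=V_0,\ V_1,\ \ldots,\ V_l=X'
\end{equation}
of smooth projective varieties containing $U$, each with a morphism to $X$ or to $X'$. The prime divisors in $V_k\setminus U$ form a simple normal crossing divisor, which we call the boundary of $V_k$. It is empty for $k=0$ and $k=l$. Every center in the chain has normal crossings with the boundary, and we may assume that it has codimension at least two. Set
\begin{equation}\label{eq:m}
m=\prod_E r(E),
\end{equation}
where $E$ runs over the distinct valuations given by boundary components in \eqref{eq:chain}.

The Brauer group is a birational invariant of smooth projective varieties. So a class $\alpha\in\Br(X)$ determines compatible classes on all $V_k$, which we also denote by $\alpha$.

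\begin{proposition}\label{prop:torsion}
In both cases of Proposition \ref{prop:orlov}, we have $m(\{X\}-\{X'\})=0$.
\end{proposition}

\begin{proof}
Let $V$ be a member of \eqref{eq:chain}, with boundary components $E_i$. Put
\[r_i=r(E_i),\qquad w_i=\frac1{r_i}-1,\qquad E_I=\bigcap_{i\in I}E_i,\qquad w_I=\prod_{i\in I}w_i,\]
where $E_\emptyset=V$. Each $mw_I$ is an integer, so we can define
\[S(V)=\sum_I(mw_I)\{E_I\}.\]
Since $S(X)=m\{X\}$ and $S(X')=m\{X'\}$, it suffices to show that $S$ is unchanged by one blow-up $\widetilde V\to V$ in the chain.

Let $Z$ be its center, of codimension $c$, and let $J=\{j:Z\subset E_j\}$. The exceptional divisor $E_0$ has log discrepancy
\[r_0=c+\sum_{j\in J}(r_j-1).\]
Write an index set on $V$ as $I=K\sqcup M$, with $K\subset J$ and $M\cap J=\emptyset$. The variety $Z_M=Z\cap E_M$ is smooth of codimension $c-|K|$ in $E_I$. The intersection $\widetilde E_I$ of the strict transforms is the blow-up of $E_I$ along $Z_M$, with exceptional divisor $\widetilde E_I\cap E_0$. By \eqref{eq:orlov},
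\[\{\widetilde E_I\}=\{E_I\}+(c-|K|-1)\{Z_M\},\qquad \{\widetilde E_I\cap E_0\}=(c-|K|)\{Z_M\}.\]
Hence $S(\widetilde V)-S(V)=\sum_Ma_M\{Z_M\}$, with integer coefficients
\[a_M=mw_M\sum_{K\subset J}w_K\left(\frac{c-|K|}{r_0}-1\right).\]
Put $\rho=\prod_{j\in J}r_j^{-1}$. Then
\[\sum_{K\subset J}w_K=\rho,\qquad \sum_{K\subset J}|K|\,w_K=\rho\sum_{j\in J}(1-r_j).\]
The formula for $r_0$ now gives $a_M=0$ for every $M$.
\end{proof}

\section{Construction of cyclic power operations}

Fix a prime $p$. A \emph{cyclic $p$-th power operation} on a ring $R$ is a map of sets $P:R\to R$ such that
\begin{equation}\label{eq:P}
P(x+y)=P(x)+P(y)+c_p(x,y)\qquad(x,y\in R).
\end{equation}
Thus $-P$ satisfies the addition law of an additive $p$-derivation in the sense of \cite{CSY}. No compatibility with products is required.

To construct such a map, it is enough to define it on generators and check the relations. Indeed, give the set $W(R)=R\times R$ the addition
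\[(x,u)+(y,v)=(x+y,\ u+v+c_p(x,y)).\]
It is commutative, and it is associative because
\[c_p(x,y)+c_p(x+y,z)=\frac{(x+y+z)^p-x^p-y^p-z^p}{p}\]
is a symmetric polynomial in $\Z[x,y,z]$. The zero element is $(0,0)$, and the inverse of $(x,u)$ is $(-x,-u-c_p(x,-x))$. Up to a sign, this is the additive group of Witt vectors of length two. A cyclic $p$-th power operation is the same as a group homomorphism $R\to W(R)$ whose first component is the identity.

We first treat varieties. The group $C_p$ acts on $V^p$ by rotating the factors.

\begin{proposition}\label{prop:var}
The assignment $[V]\mapsto[V^p/C_p]$ extends to a cyclic $p$-th power operation on $\KV$, and this operation descends to $\KVb$.
\end{proposition}

\begin{proof}
Let $Y\subset V$ be closed, with complement $O$. For $S\subset C_p$, let $V_S\subset V^p$ be the locally closed subset where the $i$-th coordinate lies in $Y$ exactly when $i\in S$. The strata $V_\emptyset=O^p$ and $V_{C_p}=Y^p$ are invariant. Since $p$ is prime, every other subset $S$ has a free orbit. The strata in such an orbit are open and closed in their union, so the quotient of this union is isomorphic to $O^{p-|S|}\times Y^{|S|}$. There are $\frac1p\binom pj$ orbits with $|S|=j$, for $0<j<p$. In characteristic zero, finite quotients commute with passage to invariant locally closed subvarieties. Therefore
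\[[V^p/C_p]=[O^p/C_p]+[Y^p/C_p]+c_p([O],[Y]).\]
So $V\mapsto([V],[V^p/C_p])$ defines a homomorphism $\KV\to W(\KV)$.

The ideal $(\LL-1)$ is generated as a group by the elements $[V\times\A^1]-[V]$. To see that the composite homomorphism to $W(\KVb)$ kills them, we must show that
\[[(V^p\times\A^p)/C_p]=[V^p/C_p]\quad\text{in }\KVb.\]
The action on $V^p$ is free outside the small diagonal $\Delta\cong V$. Over $(V^p\setminus\Delta)/C_p$, the quotient on the left is a vector bundle of rank $p$, by \'etale descent. Its class is $\LL^p[(V^p\setminus\Delta)/C_p]$. Over $\Delta$, it is $V\times(\A^p/C_p)$. After diagonalizing the action, $\A^p/C_p$ is an affine toric variety with one torus-fixed point. All its other torus orbits have class divisible by $\LL-1$, so $[\A^p/C_p]=1$ in $\KVb$. Adding the two contributions proves the equality.
\end{proof}

We now turn to categories. For a dg category $\cC$, define a dg category $\cC\wr C_p$ whose objects are tuples $x=(x_i)_{i\in C_p}$ of objects of $\cC$, with
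\begin{equation}\label{eq:hom}
\Hom(x,y)=\bigoplus_{g\in C_p}\ \bigotimes_{i\in C_p}\Hom_{\cC}(x_{i+g},y_i).
\end{equation}
Composition is that of the skew group category for the rotation action on $\cC^{\otimes p}$, with Koszul signs. Put
\[\Cyc^p(\cC)=\Perf(\cC\wr C_p).\]
For $\cC=D^b(V)$, this is the equivariant derived category $D^b_{C_p}(V^p)$.

\begin{lemma}\label{lem:cyc}
The category $\Cyc^p(\cC)$ depends only on the Morita class of $\cC$. It is smooth and proper if $\cC$ is.
\end{lemma}

\begin{proof}
Let $\cC'\to\cC$ be a Morita equivalence. By \eqref{eq:hom}, the functor $\cC'\wr C_p\to\cC\wr C_p$ induces quasi-isomorphisms on morphism complexes. Tuples from $\cC'$ split-generate $\Perf(\cC^{\otimes p})$, and the image of the exact functor $\Perf(\cC^{\otimes p})\to\Cyc^p(\cC)$ contains all tuples. So tuples from $\cC'$ split-generate $\Cyc^p(\cC)$. This proves the first assertion.

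For the second, we may assume that $\cC$ is a smooth proper dg algebra $A$. Then $B=A^{\otimes p}$ is smooth and proper, and $\cC\wr C_p$ is the skew group algebra $\Lambda=B\rtimes C_p$. It is clearly proper. The bimodule $\Lambda\otimes_B\Lambda$ is induced from the diagonal bimodule of $B$, so it is perfect. The multiplication map $\Lambda\otimes_B\Lambda\to\Lambda$ has the bimodule section
\[\lambda\longmapsto\frac1p\sum_{g\in C_p}\lambda g\otimes g^{-1}.\]
Hence $\Lambda$ is smooth.
\end{proof}

\begin{proposition}\label{prop:cat}
The assignment $[\cC]\mapsto[\Cyc^p(\cC)]$ extends to a cyclic $p$-th power operation on $\KC$.
\end{proposition}

\begin{proof}
Suppose that $\Perf(\cC)=\langle\cA,\cB\rangle$. By Lemma \ref{lem:cyc}, we may assume that the set of objects of $\cC$ is the disjoint union of those of $\cA$ and $\cB$. Say that a tuple $x$ has type $S\subset C_p$ if $x_i\in\cB$ exactly when $i\in S$. Rotated tuples are isomorphic in $\cC\wr C_p$. So the thick subcategory $\mathcal D_S\subset\Cyc^p(\cC)$ generated by tuples of type $S$ depends only on the orbit of $S$. Together these subcategories split-generate $\Cyc^p(\cC)$.

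Let $x$ and $y$ have types $S$ and $S'$. By semiorthogonality, the summand of \eqref{eq:hom} indexed by $g$ is acyclic unless $S-g\subset S'$. Thus $\Hom(x,y)$ is acyclic whenever $|S|\geq|S'|$ and the orbits of $S$ and $S'$ differ. Any ordering of the orbits by increasing $|S|$ therefore makes the $\mathcal D_S$ a semiorthogonal decomposition.

The two extreme components are $\Cyc^p(\cA)$ and $\Cyc^p(\cB)$. If $0<|S|<p$, then $S$ has trivial stabilizer. For two tuples of this type, only $g=0$ contributes to \eqref{eq:hom}, and so
\[\mathcal D_S\cong\Perf\bigl(\cA^{\otimes(p-|S|)}\otimes\cB^{\otimes|S|}\bigr).\]
Counting orbits gives
\[[\Cyc^p(\cC)]=[\Cyc^p(\cA)]+[\Cyc^p(\cB)]+c_p([\cA],[\cB]).\]
Hence $\cC\mapsto([\cC],[\Cyc^p(\cC)])$ defines a homomorphism $\KC\to W(\KC)$.
\end{proof}

\section{Torsion and nilpotence}

The next lemma is the algebraic observation of \cite[Section 4]{CSY}, with the exponent recorded.

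\begin{lemma}\label{lem:step}
Let $R$ be a ring with a cyclic $p$-th power operation. Suppose that $x\in R$ satisfies $mx=0$, where $m$ is a positive multiple of $p$. Then $(m/p)\,x^{p+1}=0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:P} gives $P(0)=0$ and, by induction on $k\geq1$,
\[P(kx)=kP(x)+\frac{k^p-k}{p}\,x^p.\]
Take $k=m$ and multiply by $x$. The left side vanishes, and so does $mxP(x)$. The integer $m^p/p$ is a multiple of $m$, so it also kills $x$. What remains is $(m/p)\,x^{p+1}=0$.
\end{proof}

We obtain Theorem \ref{thm:nil-intro} in the following quantitative form.

\begin{theorem}\label{thm:nil}
Let $R$ be one of $\KV$, $\KVb$ and $\KC$, and let $m\geq1$.
\begin{enumerate}
\item If $x\in R$ satisfies $mx=0$, then $x^{\nu(m)}=0$.
\item If $a,b\in R$ satisfy $ma=mb$, then $a^N=b^N$ for every positive multiple $N$ of $m\cdot(\nu(m)-1)!$.
\end{enumerate}
\end{theorem}

\begin{proof}
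By Propositions \ref{prop:var} and \ref{prop:cat}, the ring $R$ has a cyclic $p$-th power operation for every prime $p$. We prove (1) by induction on $m$, the case $m=1$ being trivial. If $p\mid m$, then $m/p$ kills $x^{p+1}$ by Lemma \ref{lem:step}. Since $\nu(m)=(p+1)\nu(m/p)$, the induction hypothesis gives $x^{\nu(m)}=0$.

For (2), put $x=b-a$. By (1),
\[b^N-a^N=\sum_{j=1}^{\nu(m)-1}\binom Nj a^{N-j}x^j.\]
For each $j$ in this range, $N/j$ is an integer divisible by $m$. So $\binom Nj=\frac Nj\binom{N-1}{j-1}$ kills $x$, and the sum vanishes.
\end{proof}

Part (2) fails in a general ring. For example, $(1,0)$ and $(1,1)$ in $\Z\times\mathbb F_p$ differ by torsion, but their $N$-th powers differ for every $N\geq1$. The next result excludes such components of positive characteristic.

\begin{corollary}\label{cor:lift}
Let $R$ be as in Theorem \ref{thm:nil}. Every homomorphism from $R$ to a field factors through an integral domain of characteristic zero.
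\end{corollary}

\begin{proof}
Choose a minimal prime $\mathfrak q$ contained in the kernel. Suppose that it contains a prime number $p$. Then $p$ is nilpotent in $R_{\mathfrak q}$, so $p^ks=0$ for some $k\geq1$ and some $s\notin\mathfrak q$. Theorem \ref{thm:nil} shows that $s$ is nilpotent, a contradiction. Hence $R/\mathfrak q$ has characteristic zero.
\end{proof}

\section{Passing to powers}

We can now prove the precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $X$ and $X'$ be K-equivalent smooth projective complex varieties. Define $m$ by \eqref{eq:m}, and let $N$ be a positive multiple of $m\cdot(\nu(m)-1)!$.
\begin{enumerate}
\item In $\KV/(\LL-1)$, we have $([X]-[X'])^{\nu(m)}=0$ and $[X^N]=[X'^N]$.
\item For every $\alpha\in\Br(X)=\Br(X')$, we have in $\KC$
\[\bigl([D^b(X,\alpha)]-[D^b(X',\alpha)]\bigr)^{\nu(m)}=0,\qquad [D^b(X^N,\alpha^{\boxtimes N})]=[D^b(X'^N,\alpha^{\boxtimes N})].\]
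\item There is a smooth projective variety $T$, possibly disconnected, such that $D^b(X^N\sqcup T)$ and $D^b(X'^N\sqcup T)$ have semiorthogonal decompositions with the same components up to order. All components are derived categories of smooth projective varieties.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Proposition \ref{prop:torsion}, Theorem \ref{thm:nil} and the K\"unneth formula \eqref{eq:kunneth}.

For (3), let $\mathsf F$ be the free abelian group on isomorphism classes of connected smooth projective varieties. We identify a disconnected variety with the sum of its components. Let $\mathsf R\subset\mathsf F$ be generated by the elements
\[\PP(F)-cV,\qquad \mathrm{Bl}_ZV-\bigl(V+(c-1)Z\bigr),\]
with $V,F,Z$ as in Proposition \ref{prop:orlov} and $c\geq1$. Each generator has the form $Y-d(Y)$, where $d(Y)$ is an effective sum. By \cite{Orl}, this sum lists the varieties whose derived categories form a semiorthogonal decomposition of $D^b(Y)$.

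The subgroup $\mathsf R$ contains the relations of Theorem \ref{thm:bittner}. It also contains $V\times\PP^1-2V$, which represents $(\LL-1)[V]$. So the quotient map $\mathsf F\to\mathsf F/\mathsf R$ factors through $\KVb$. By (1), we can therefore write
\[X^N-X'^N=\sum_i\bigl(Y_i-d(Y_i)\bigr)-\sum_j\bigl(Y'_j-d(Y'_j)\bigr)\quad\text{in }\mathsf F,\]
with repetitions allowed. Rearranging gives an equality of effective sums
\[X^N+\sum_id(Y_i)+\sum_jY'_j=X'^N+\sum_iY_i+\sum_jd(Y'_j).\]
Set $T=\bigsqcup_iY_i\sqcup\bigsqcup_jY'_j$. The left side lists the components of a semiorthogonal decomposition of $D^b(X^N\sqcup T)$, obtained by decomposing each $D^b(Y_i)$. The right side lists those of a decomposition of $D^b(X'^N\sqcup T)$, obtained by decomposing each $D^b(Y'_j)$. Since $\mathsf F$ is free, the two lists agree up to order.
\end{proof}

\end{document}
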